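\documentclass[12pt]{amsart}

\usepackage{amssymb,mathrsfs,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{\dim_H}
\DeclareMathOperator{\hdimu}{\overline{\dim}_H}
\DeclareMathOperator{\dist}{dist}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\R}{\mathbb R}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\scg}{\mathscr G}

\begin{document}
\title[A short proof of a mass transference principle]{A short proof of the dimensional mass transference principle from balls to open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yubin He proved a mass transference principle from balls to open sets in which the balls cover almost every point of a quasi-self-conformal measure, which may be singular and non-doubling. Its conclusion is that the $\limsup$ of the open sets has the large intersection property.

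We give a short proof that uses one density lemma for Hausdorff content and Baire's theorem. No measure or Cantor set is constructed, and no earlier transference principle or large intersection criterion is quoted. The argument also removes the assumption that the ambient space is Euclidean, and it shows that below the exponent given by the principle the $\limsup$ set has full Hausdorff content in every open set.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

By Dirichlet's theorem, every irrational number $x$ satisfies $|x-p/q|<q^{-2}$ for infinitely many rationals $p/q$. If the exponent $2$ is raised to $\tau>2$, the numbers that remain form a set of Hausdorff dimension $2/\tau$, as Jarn\'ik and Besicovitch showed. Beresnevich and Velani \cite{BV} discovered that the lower bound in the second statement follows from the first by a general principle.

To state it we fix some notation. We write $|A|$ for the diameter of a set $A$, $\overline A$ for its closure and $\hdim A$ for its Hausdorff dimension. The notation $u\ll v$ means that $u\le cv$ for a constant $c>0$, and $u\asymp v$ means that $u\ll v\ll u$. Throughout, $(X,d)$ is a compact metric space with $|X|>0$, balls are open and centred in $X$, and $\mu$ is a Borel probability measure on $X$ which is \emph{$\delta$-Ahlfors regular} for some $\delta>0$:
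\[\mu(B(x,r))\asymp r^\delta\qquad\text{for $x\in X$ and $0<r<|X|$}.\]
In particular $\hdim X=\delta$.

\begin{thm}[Mass transference principle \cite{BV}]\label{t:BV}
If $r_n\to0$ and $\limsup B(x_n,r_n)$ has full $\mu$-measure, then $\hdim\big(\limsup B(x_n,r_n^\tau)\big)\ge\delta/\tau$ for every $\tau>1$.
\end{thm}

Koivusalo and Rams \cite{KR} replaced the shrunken balls by arbitrary open sets; see also \cite{Persson,HeAdv}. In shrinking target problems, however, the natural balls often cover almost every point of a Gibbs measure $\nu$ that is singular to $\mu$. Principles for such measures were developed by Barral and Seuret \cite{BS}, Durand \cite{Durand} and Daviaud \cite{Daviaud}. In the version due to He \cite{He}, the role of $\delta$ is played by the upper Hausdorff dimension
\[\hdimu\nu:=\esssup_{x}\ \liminf_{r\to0}\frac{\log\nu(B(x,r))}{\log r},\]
the essential supremum being taken with respect to $\nu$. The measure is subject to the following condition, which is flexible enough for the $\beta$-transformations and the Gauss map.

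\begin{defn}[Quasi-self-conformality \cite{He}]\label{d:qsc}
Let $\{F_n\}$ be a sequence of closed subsets of $X$. A Borel probability measure $\nu$ on $X$ is quasi-self-conformal with respect to $\{F_n\}$ if each $\nu(F_n)$ is positive and there are $C\ge1$ and bijections $f_n:F_n\to X$ such that, for all $n$,
\begin{enumerate}[\upshape(1)]
\item $C^{-1}d(x,y)/|F_n|\le d(f_n(x),f_n(y))\le Cd(x,y)/|F_n|$ whenever $x,y\in F_n$;
\item $C^{-1}\nu(A)\le\nu(f_n^{-1}(A))/\nu(F_n)\le C\nu(A)$ whenever $A\subset X$ is Borel.
\end{enumerate}
\end{defn}

For $q>0$, the \emph{Hausdorff content} of $A\subset X$ is
\[\hc^q(A):=\inf\bigg\{\sum_j|V_j|^q:A\subset\bigcup_{j\ge1}V_j\bigg\}.\]
The value is the same whether the $V_j$ are arbitrary or open subsets of $X$. Covering by balls, as in \cite{He}, changes it by a factor of at most $2^q$. This affects neither the next definition nor the hypotheses of the theorem that follows it.

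\begin{defn}[Large intersection property \cite{Falconer,He}]\label{d:LIP}
For $0<s\le\hdim X$, a $G_\delta$-set $E\subset X$ belongs to $\scg^s(X)$ if, for some $c>0$,
\[\hc^t(E\cap B)>c\,\hc^t(B)\qquad\text{for all $0<t<s$ and all balls $B$}.\]
\end{defn}

Our purpose is to give a short proof of the following statement.

\begin{thm}\label{t:MTP}
Let $X$ be a compact metric space with a $\delta$-Ahlfors regular probability measure $\mu$. Let $\nu$ be quasi-self-conformal with respect to closed sets $F_n$ for which
\[\mu\Big(\limsup_{n\to\infty}F_n\Big)=1\quad\text{and}\quad|F_n|\to0.\]
Let $s>0$, and let the balls $B_n=B(x_n,r_n)$ and the open sets $E_n\subset X$ satisfy
\begin{enumerate}[\upshape(1)]
\item $r_n\to0$;
\item $\nu(\limsup B_n)=1$;
\item $E_n\subset B_n$ and $\hc^s(E_n)\gg r_n^{\hdimu\nu}$, uniformly in $n$.
\end{enumerate}
Then, for every $0<t<s$ and every open set $V\subset X$,
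\begin{equation}\label{eq:main}
\hc^t\Big(V\cap\limsup_{n\to\infty}E_n\Big)=\hc^t(V).
\end{equation}
In particular, $\limsup E_n\in\scg^s(X)$.
\end{thm}

\begin{rem}
For $X\subset\R^d$, the last assertion is the main result of He \cite[Theorem 1.4]{He}. (The value $s=0$ is allowed there, but leaves no exponent $t$ to check.) The Euclidean assumption enters his proof through the Besicovitch covering theorem; see \cite[Remark 1]{He}. His applications to the $\beta$-transformations and the Gauss map use only the statement of the theorem, so we do not repeat them.
\end{rem}

\begin{rem}
The proof in \cite{He} has two stages. The first bounds the content of $\bigcup_{n\ge\ell}E_n$ in a ball. It selects separated subfamilies by two different covering theorems, places a Frostman measure on each selected $E_n$, and estimates a weighted sum of these measures in four ranges of scales. The second stage passes to the $\limsup$ set by quoting \cite[Corollary 2.6]{HeAdv}, which itself rests on the mass transference principle from balls to open sets for $\mu$.

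Here both stages are replaced by Lemma \ref{l:density} and the chain of inclusions \eqref{eq:chain}. The only theorems quoted in the proof are the $5r$-covering theorem and Baire's theorem.
\end{rem}

\begin{rem}
The closest earlier method is that of Eriksson-Bique \cite{EB}, who treats mass transference as a passage from one Hausdorff content to another and proves it by covering arguments in complete metric spaces. We adopt this point of view. His principle assumes a uniform content bound in every ball and gives its conclusion up to a constant. Our argument needs only pointwise upper densities, so there are no constants to carry from one scale to the next.

Lemma \ref{l:three}\,(2) is an analogue of Daviaud's lower bound for the essential content of a self-similar measure \cite{Daviaud}. Lemma \ref{l:density} is a variant of the classical density theorem for Hausdorff measures \cite[Theorem 6.2]{Mattila}, and results of this kind are familiar from work on the instability of Hausdorff content \cite{Fernstrom,MO}. The use of Baire's theorem is modelled on the Baire property of fine topologies in potential theory \cite{LMZ}. What we add is the observation that the density lemma, applied to one cover at two exponents, performs the whole transference.
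\end{rem}

Section \ref{s:pre} contains the elementary facts about Hausdorff content that we need, including the density lemma. Theorem \ref{t:MTP} is proved in Section \ref{s:proof}.

\section{Preliminary}\label{s:pre}

The content $\hc^q$ is monotone and countably subadditive, and a $\Lambda$-Lipschitz map increases it by a factor of at most $\Lambda^q$. Since the sets covering $A$ may be taken inside $A$, we also have
\begin{equation}\label{eq:exponents}
\hc^q(A)\le|A|^{q-t}\,\hc^t(A)\qquad\text{for $0<t\le q$}.
\end{equation}
We record two instances of the mass distribution principle.

\begin{prop}\label{p:MDP}
Let $Y\subset X$ be a Borel set and $\nu$ a Borel probability measure on $X$.
\begin{enumerate}[\upshape(1)]
\item If $\mu(Y)=1$ and $0<t\le\delta$, then $\hc^t(Y\cap B(x,r))\gg r^t$ for $x\in X$ and $0<r<|X|$.
\item If $\nu(Y)=1$ and $0<a<\hdimu\nu$, then $\hc^a(Y)>0$. In particular, $\hdimu\nu\le\delta$.
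\end{enumerate}
\end{prop}

\begin{proof}
If a measure $\lambda$ satisfies $\lambda(B(y,\rho))\le M\rho^q$ for all $y\in A$ and $\rho>0$, then summing over a cover of $A$ gives $\lambda(A)\le M\hc^q(A)$.

For (1), take $\lambda=\mu$ to get $\hc^\delta(Y\cap B(x,r))\gg r^\delta$, and apply \eqref{eq:exponents}. For (2), note that $\sup_{\rho>0}\rho^{-a}\nu(B(y,\rho))$ is finite on a set of positive $\nu$-measure, by the definition of $\hdimu\nu$. It is therefore bounded on some $A\subset Y$ with $\nu(A)>0$, and we take $\lambda=\nu$.
\end{proof}

\begin{thm}[{$5r$-covering theorem \cite[Theorem 1.2]{Heinonen}}]\label{t:5r}
Any family of balls in $X$ with bounded radii has a countable disjoint subfamily $\{B(y_i,\rho_i)\}$ such that the balls $B(y_i,5\rho_i)$ cover the union of the family.
\end{thm}

For the rest of this section, fix $t>0$ and closed sets $D_1,D_2,\ldots\subset X$ with $\sum_j|D_j|^t<\infty$. Put $D=\bigcup_jD_j$, and for $q\ge t$ define
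\begin{equation}\label{eq:G}
G_q:=\big\{x\in X\setminus D:\hc^t(D\cap B(x,r))=o(r^q)\text{ as }r\to0\big\}.
\end{equation}

\begin{lem}[Density lemma]\label{l:density}
For every $q\ge t$, we have $\hc^q\big(X\setminus(D\cup G_q)\big)=0$.
\end{lem}

\begin{proof}
By countable subadditivity it is enough to show, for each $\varepsilon>0$, that $\hc^q(Z)=0$, where
\[Z:=\Big\{x\in X\setminus D:\limsup_{r\to0}r^{-q}\,\hc^t(D\cap B(x,r))>\varepsilon\Big\}.\]
Take $J$ so large that $\sigma_J:=\sum_{j>J}|D_j|^t\le1$, and let
\[D^*:=\bigcup_{j>J}\{x\in X:\dist(x,D_j)\le|D_j|\}.\]
Then $\hc^q(D^*)\le\sum_{j>J}(3|D_j|)^q\le3^q\sigma_J$.

For each $y\in Z\setminus D^*$, choose $0<\rho_y<1$ such that $B(y,\rho_y)$ misses the closed set $D_1\cup\dots\cup D_J$ and $\hc^t(D\cap B(y,\rho_y))>\varepsilon\rho_y^q$. If $D_j$ meets this ball, then $j>J$ and $|D_j|<\dist(y,D_j)<\rho_y$, so $D_j\subset B(y,2\rho_y)$. Hence
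\[\varepsilon\rho_y^q<\sum_{j>J,\ D_j\subset B(y,2\rho_y)}|D_j|^t.\]
By Theorem \ref{t:5r}, there are disjoint balls $B(y_i,2\rho_{y_i})$ such that the balls $B(y_i,10\rho_{y_i})$ cover $Z\setminus D^*$. A non-empty $D_j$ lies in at most one of the disjoint balls, so
\[\hc^q(Z)\le\hc^q(D^*)+\sum_i(20\rho_{y_i})^q\le(3^q+20^q/\varepsilon)\,\sigma_J.\]
Now let $J\to\infty$.
\end{proof}

It follows that a set which is large near a point of $G_p$ must meet $G_q$ there.

\begin{lem}\label{l:closure}
Let $p,q\ge t$, $x\in G_p$ and $A\subset X$. If
\[\limsup_{r\to0}\frac{\hc^q(A\cap B(x,r))}{r^{p+q-t}}>0,\]
then $x\in\overline{A\cap G_q}$.
\end{lem}

\begin{proof}
Otherwise $A\cap B(x,r)$ misses $G_q$ for all small $r$. Using in turn Lemma \ref{l:density}, \eqref{eq:exponents} and $x\in G_p$, we get the contradiction
\[\hc^q(A\cap B(x,r))\le\hc^q(D\cap B(x,r))\le(2r)^{q-t}\,\hc^t(D\cap B(x,r))=o(r^{p+q-t}).\qedhere\]
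\end{proof}

\section{Proof of Theorem \ref{t:MTP}}\label{s:proof}

Write $\alpha=\hdimu\nu$ and
\[F=\limsup_{n\to\infty}F_n,\qquad L=\limsup_{n\to\infty}B_n,\qquad U_\ell=\bigcup_{n\ge\ell}E_n,\qquad E=\bigcap_{\ell\ge1}U_\ell,\]
so that $E=\limsup E_n$. We have $r_n^\alpha\ll\hc^s(E_n)\le(2r_n)^s$ and $r_n\to0$, so $s\le\alpha$. Also $\alpha\le\delta$ by Proposition \ref{p:MDP}\,(2). Fix $0<t<s$ and put
\[a:=\alpha-s+t,\qquad\text{so that}\qquad t\le a<\alpha.\]

\subsection{Local content bounds for $F$, $L$ and $U_\ell$}
The hypotheses say that each of the sets $F$, $L$, $U_\ell$ is large near the points of the one before it.

\begin{lem}\label{l:three}
The following statements hold.
\begin{enumerate}[\upshape(1)]
\item If $x\in X$, then $\limsup_{r\to0}r^{-t}\,\hc^t(F\cap B(x,r))>0$.
\item If $x\in F$, then $\limsup_{r\to0}r^{-a}\,\hc^a(L\cap B(x,r))>0$.
\item If $x\in L$ and $\ell\ge1$, then $\limsup_{r\to0}r^{-a}\,\hc^t(U_\ell\cap B(x,r))>0$.
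\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\mu(F)=1$, this follows from Proposition \ref{p:MDP}\,(1).

(2) Each $f_n$ is a homeomorphism, so $f_n(L\cap F_n)$ is a Borel set. By Definition \ref{d:qsc}\,(2), its complement has $\nu$-measure at most $C\nu(F_n\setminus L)/\nu(F_n)=0$. Thus $Y:=\bigcap_nf_n(L\cap F_n)$ has full $\nu$-measure. By Proposition \ref{p:MDP}\,(2) and Definition \ref{d:qsc}\,(1),
\[0<\hc^a(Y)\le(C/|F_n|)^a\,\hc^a(L\cap F_n)\qquad\text{for every $n$}.\]
If $x\in F$, then $F_n\subset B(x,2|F_n|)$ for infinitely many $n$, and we take $r=2|F_n|$.

(3) By \eqref{eq:exponents},
\[\hc^t(E_n)\ge(2r_n)^{t-s}\,\hc^s(E_n)\gg r_n^{a}.\]
If $x\in L$, then $E_n\subset U_\ell\cap B(x,2r_n)$ for infinitely many $n$, and we take $r=2r_n$.
\end{proof}

\subsection{Hausdorff content of $E\cap V$}\label{ss:baire}
Let $V\subset X$ be open, and let $\{V_j\}$ be any cover of $E\cap V$ by open sets with $\sum_j|V_j|^t<\infty$. To prove \eqref{eq:main}, we must show that $\hc^t(V)\le\sum_j|V_j|^t$.

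Take $D_j=\overline{V_j}$, and define $D$, $G_t$ and $G_a$ as in \eqref{eq:G}. The three parts of Lemma \ref{l:three} allow us to apply Lemma \ref{l:closure} with $(p,q)=(t,t)$, $(t,a)$ and $(a,t)$, respectively. This gives, for every $\ell$,
\begin{equation}\label{eq:chain}
G_t\ \subset\ \overline{F\cap G_t}\ \subset\ \overline{L\cap G_a}\ \subset\ \overline{U_\ell\cap G_t}.
\end{equation}
Hence each $U_\ell\cap K$ is open and dense in the compact space $K:=\overline{G_t}$. By Baire's theorem, $E\cap K$ is dense in $K$.

On the other hand, $G_t$ misses the open set $\bigcup_jV_j$, and hence so does $K$. That open set contains $E\cap V$, so $E\cap K\cap V=\emptyset$. As $V$ is open and $E\cap K$ is dense in $K$, it follows that $K\cap V=\emptyset$. Thus $V$ misses $G_t$, and Lemma \ref{l:density} yields
\[\hc^t(V)\le\hc^t(D)\le\sum_j|V_j|^t.\]
This proves \eqref{eq:main}.

Finally, $E$ is a $G_\delta$-set, and $\hc^t(B)>0$ for every ball $B$ by Proposition \ref{p:MDP}\,(1). So \eqref{eq:main} shows that $E\in\scg^s(X)$, with $c=1/2$ in Definition \ref{d:LIP}. \qed

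\begin{rem}
The strict inequality $t<s$ was needed only to ensure that $\hc^a(Y)>0$. If $\nu=\mu$, then Lemma \ref{l:three}\,(2) holds with $a=\delta$ at every point of $X$, by Proposition \ref{p:MDP}\,(1). In that case the sets $F_n$ are not needed, and \eqref{eq:main} holds for $t=s$ as well. This recovers, for power dimension functions, the principle from balls to open sets of \cite{HeAdv}.
\end{rem}

\begin{rem}
The same argument gives the known fact \cite{Falconer,HeAdv} that $\scg^s(X)$ is closed under countable intersections. Let $A_k\in\scg^s(X)$, and repeat \S\ref{ss:baire} with $E=\bigcap_kA_k$. In place of \eqref{eq:chain}, Proposition \ref{p:MDP}\,(1) and Lemma \ref{l:closure} with $p=q=t$ give $G_t\subset\overline{A_k\cap G_t}$. So each $A_k\cap K$ is a dense $G_\delta$-subset of $K$, and the rest is unchanged.
\end{rem}

\end{document}
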